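\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Near-group categories over elementary abelian $2$-groups:\\
a short proof using the fourth Frobenius--Schur indicator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schopieray determined which near-group fusion rings over elementary abelian
$2$-groups are categorifiable. We give a short proof that needs no estimates
for sums of roots of unity and no earlier classification theorem. The main step
is one Cauchy--Schwarz argument, made possible by the fact that the fourth
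Frobenius--Schur indicator is a Gaussian integer.
\end{abstract}

\section{Introduction}

For a finite group $G$ and an integer $\ell\ge0$, the near-group fusion ring
$R(G,\ell)$ has basis $G\cup\{\rho\}$. Its multiplication extends that of $G$ by
\[
g\rho=\rho g=\rho,\qquad \rho^2=\sum_{g\in G}g+\ell\rho .
\]
It is \emph{categorifiable} if it is the Grothendieck ring of a fusion category
over $\mathbb C$. No unitarity is assumed.

\begin{theorem}[{Schopieray \cite[Theorem 1.1]{Sc}}]\label{main}
Let $G=C_2^r$ with $r\ge1$. Then $R(G,\ell)$ is categorifiable if and only if
\begin{itemize}
\item[(a)] $\ell=0$, or
\item[(b)] $G=C_2$ and $\ell\in\{1,2\}$, or
\item[(c)] $G=C_2^2$ and $\ell=4$.
\end{itemize}
\end{theorem}

The examples are classical, and we quote them as \cite{Sc} does. They are the
Tambara--Yamagami categories \cite{TY} for $\ell=0$, the category
$\mathrm{Rep}(S_3)$ for $R(C_2,1)$, and the categories in \cite{Iz} for
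$R(C_2,2)$ and $R(C_2^2,4)$. The content of the theorem is that no other ring
occurs, and this is what we prove. Put $n=|G|$.

\paragraph{Previous work.}
To my knowledge the only earlier proof is that of \cite{Sc}. It quotes Ostrik's
rank three classification \cite{O3} for $G=C_2$, and Siehler's analysis of the
pentagon equations \cite{Si} for $\ell=n-1$. For $\ell\ge n$ it labels the simple
objects of the Drinfeld center and pairs them using the Galois action on a
modular category. It then applies Larson's lower bound
\cite[Theorem 6.2]{La} on the number of roots of unity needed to express a
quadratic integer. It finishes with an estimate for Euler's function, the
analysis of a quartic in two variables, and a check of the remaining quadratic
fields. The recent classifications for other groups by Schopieray--Wang--Yu
\cite{SWY} and Meng--Yu \cite{MY} also use bounds of Larson's type.

\paragraph{What is new.}
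The proof below uses none of the ingredients just listed. We keep the method,
developed in \cite{O3,La,Sc}, of taking traces of twists on induced objects in
the center. The new step is Proposition~\ref{key}. With suitable weights, the
real parts of the second \emph{and fourth} moments of the twists are rational
multiples of $\sqrt{\ell^2+4n}$. The fourth moment is unknown, but it cancels
against its Galois conjugate. Cauchy--Schwarz then gives
\[
(\ell-4)^2+6T\le 4n+8,
\]
where $T$ is an explicit sum of squares. This inequality does not depend on the
arithmetic of the field $\mathbb Q(\sqrt{\ell^2+4n})$. It leaves only two
unwanted pairs $(n,\ell)$, and each is excluded in a few lines. The preparatory
observations in Section~\ref{prep} are essentially known; we credit them there
and prove them in full.

\section{Background}\label{background}

From now on $\cC$ categorifies $R(G,\ell)$, where $G=C_2^r$ and $\ell>0$. Put
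\[
k=\frac{\ell}{n},\qquad \delta=\sqrt{\ell^2+4n},\qquad d=\frac{\ell+\delta}{2},
\qquad D=n+d^2=2n+\ell d=d\delta .
\]
Thus $d$ is the Frobenius--Perron dimension of $\rho$, and $d^2=\ell d+n$.

We may assume that $\cC$ is spherical with $\dim g=1$ for $g\in G$ and
$\dim\rho=d$. Indeed, if $d$ is rational then $\cC$ is integral, so it has a
spherical structure with positive dimensions
\cite[Propositions 8.23, 8.24]{ENO}. Otherwise we use Thornton's result
\cite{Th} that every near-group category is spherical. Since $\dim\rho\ne0$, the
fusion rules force $\dim g=1$ and make $\dim\rho$ a root of $x^2-\ell x-n$. We
replace $\cC$ by a Galois conjugate if necessary.

Let $F\colon\cZ(\cC)\to\cC$ be the forgetful functor from the Drinfeld center,
and let $I$ be its adjoint. The letter $Z$ always runs over the simple objects
of $\cZ(\cC)$. The twists $\theta_Z$ are roots of unity
\cite[Section 8.18]{EGNO}, and $[I(X):Z]=[F(Z):X]$ for simple $X\in\cC$. We use
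three general facts about spherical fusion categories of global dimension $D$.

\begin{itemize}
\item[(F1)] \cite[Proposition 5.4]{ENO}, \cite[Theorem 2.3]{KB}.
We have $FI(X)=\bigoplus_V V\otimes X\otimes V^*$, summed over the simple objects
$V$ of $\cC$. The half-braidings of $I(X)$ with invertible objects permute these
summands by left translation of the index $V$.

\item[(F2)] \cite[Theorem 4.1]{NS2}, \cite[Theorem 5.1]{NS1}.
For $m\ge1$ and simple $X\in\cC$,
\[
\sum_Z [F(Z):X]\,\dim(Z)\,\theta_Z^m=D\,\nu_m(X).
\]
The indicator $\nu_m(X)$ is the trace of an operator on
$\Hom(\one,X^{\otimes m})$ whose $m$th power is the identity. Hence
$\nu_1(X)=[X:\one]$, $\nu_2(X)=\pm1$ if $X$ is self-dual, and
$\nu_4(X)\in\mathbb Z[i]$.

\item[(F3)] \cite[Theorem 2.13]{O3}.
If the Grothendieck ring is commutative, then $I(\one)$ is a sum of distinct
simple objects, one for each character $\chi$ of the ring. Their dimensions are
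$D/\sum_V\chi(V)\chi(V^*)$.
\end{itemize}

\section{The induced objects}\label{prep}

Put
\[
a_Z=\sum_{g\in G}[F(Z):g],\qquad b_Z=[F(Z):\rho],\qquad\text{so that}\qquad
\dim Z=a_Z+b_Zd .
\]
By (F1),
\begin{equation}\label{FI}
FI(g)=ng+\sum_{h\in G}h+\ell\rho,\qquad
FI(\rho)=\ell\sum_{h\in G}h+(\ell^2+2n)\rho .
\end{equation}
In particular $\dim I(g)=D$ and $\dim I(\rho)=Dd$. Since
$\sum_Z[F(Z):X][F(Z):V]=[FI(X):V]$, we also get
\begin{equation}\label{gram}
\sum_Z a_Z^2=2n^2,\qquad \sum_Z a_Zb_Z=n\ell,\qquad \sum_Z b_Z^2=\ell^2+2n .
\end{equation}

Part (i) of the next lemma, with its proof, is from \cite[Section 3.2]{Sc}.
Part (ii) is proved for $n\mid\ell$ in \cite[Section 3.1]{SWY}, using local
modules. Part (iii) follows Nikshych and Ostrik \cite[Appendix A]{O3}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If $Z\subset I(\one)$ then $\theta_Z=1$. If $a_Z>0$ then
$\theta_Z=\pm1$.
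\item[(ii)] Each $I(g)$ is a sum of $n+1$ distinct simple objects. Their numbers
$a_Z$ are positive and add up to $2n$.
\item[(iii)] The summands of $I(\one)$ are the unit, an object $Y$ of dimension
$1+kd$, and $n-1$ objects of dimension $2+kd$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (F2), $\nu_m(g)$ is an average, with positive weights, of the roots of
unity $\theta_Z^m$ for $Z\subset I(g)$. Now $\nu_1(\one)=1$, and $\nu_2(g)=\pm1$
because $g$ is self-dual. So $\theta_Z=1$ on $I(\one)$ and $\theta_Z^2=\nu_2(g)$
on $I(g)$. These two objects share a summand, because $[FI(g):\one]>0$. Hence
$\nu_2(g)=1$.

(ii) The multiples of $\rho$ form a rank one module category over the pointed
part of $\cC$, so the pointed part is $\mathrm{Vec}_G$ with trivial associator.
For $W\in\cZ(\cC)$, the half-braidings with elements of $G$ make the sum of the
invertible summands of $F(W)$ an object of $\cZ(\mathrm{Vec}_G)$. As $G$ is
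abelian, the space $M(W)=\Hom(g,F(W))$ is therefore a representation of $G$,
functorially in $W$.

By (F1), $M(I(g))$ contains $n$ independent lines, indexed by $V\in G$, which $G$
permutes simply transitively. So it contains the regular representation, and each
of the $n$ characters of $G$ occurs in some $M(Z)$. With
$m_Z=\dim M(Z)=[I(g):Z]$, this gives $\sum m_Z\ge n$. But $\sum m_Z^2=n+1$ by
\eqref{FI}. Thus $\sum m_Z(m_Z-1)\le1$, so every $m_Z$ is $0$ or $1$, and exactly
$n+1$ of them are $1$. Finally, $FI(g)$ has $2n$ invertible summands.

(iii) The ring $R(G,\ell)$ has two characters that are trivial on $G$, given by
$\rho\mapsto d$ and $\rho\mapsto-n/d$. The others are the $n-1$ nontrivial
characters of $G$, extended by $\rho\mapsto0$. The dimensions in (F3) are
therefore $1$, $d^2/n=1+kd$, and $D/n=2+kd$.
\end{proof}

Write $\nu_m=\nu_m(\rho)$, so that $\nu_1=0$ and $\nu_2=\pm1$. For real $t$,
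expanding the square and applying (F2) gives
\begin{equation}\label{pos}
\sum_Z b_Z\dim(Z)\,(t+\theta_Z+\theta_Z^{-1})^2
=D\bigl((t^2+2)d+2\nu_2\bigr)\le D\bigl((t^2+2)d+2\bigr).
\end{equation}
Every term on the left is nonnegative. We shall use $t=0$ and $t=1$. Both test
functions appear in work of Dong, Palcoux and Plessis \cite[Section 3]{DPP}.

\section{The main inequality}

In this section $d$ is irrational. Then $\dim Z$ determines $(a_Z,b_Z)$. By
Lemma~\ref{basic}(iii), the summands of $I(\one)$ have
\begin{equation}\label{types}
(a_Z,b_Z)=(1,0),\quad(1,k),\quad\text{and}\quad(2,k)\ \ (n-1\text{ times}).
\end{equation}
In particular $k$ is a positive integer. Define
\[
w_Z=\Bigl(b_Z-\frac k2\,a_Z\Bigr)^2,\qquad T=\sum_{a_Z>0}w_Z .
\]

\begin{proposition}\label{key}
If $d$ is irrational, then $(\ell-4)^2+6T\le4n+8$. If equality holds, then $4T$
is an integer multiple of $\delta^2/2-T$.
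\end{proposition}

\begin{proof}
\emph{Step 1: the moments.} Let $m\in\{2,4\}$. By Lemma~\ref{basic}(i),
$\theta_Z^m=1$ whenever $a_Z>0$. So (F2) and \eqref{gram} give
\[
d\delta\,\nu_m=\sum_Z b_Z(a_Z+b_Zd)\theta_Z^m=n\ell+d\sum_Z b_Z^2\theta_Z^m .
\]
Since $n/d=(\delta-\ell)/2$, this says that
$\sum b_Z^2\theta_Z^m=(\nu_m-\ell/2)\delta+\ell^2/2$. The differences
$w_Z-b_Z^2$ vanish unless $a_Z>0$, and by \eqref{gram} their sum is
$-kn\ell+k^2n^2/2=-\ell^2/2$. Hence
\begin{equation}\label{moments}
\sum_Z w_Z=\frac{\delta^2}{2},\qquad
\sum_Z w_Z\theta_Z^m=\Bigl(\nu_m-\frac{\ell}{2}\Bigr)\delta\qquad(m=2,4).
\end{equation}

\emph{Step 2: one Galois conjugation.} Put $x_Z=\theta_Z^2+\theta_Z^{-2}$ and
$c=\ell-2\nu_2$. As $x_Z^2=2+\theta_Z^4+\theta_Z^{-4}$, equation
\eqref{moments} gives
\[
\sum_Z w_Zx_Z=-c\delta,\qquad
\sum_Z w_Zx_Z^2=\delta^2+(2\operatorname{Re}\nu_4-\ell)\,\delta .
\]
Choose an automorphism $\sigma$ of $\overline{\mathbb Q}$ with
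$\sigma(\delta)=-\delta$, and put $y_Z=\sigma(x_Z)$. Each of $x_Z$ and $y_Z$ is
the sum of a root of unity and its inverse, so it is a real algebraic integer.
The numbers $w_Z$, $c$ and $\operatorname{Re}\nu_4$ are rational, the last
because $\nu_4\in\mathbb Z[i]$. Applying $\sigma$ therefore gives
\[
\sum_Z w_Zy_Z=c\delta,\qquad \sum_Z w_Z(x_Z^2+y_Z^2)=2\delta^2 .
\]

\emph{Step 3: Cauchy--Schwarz.} Let $J=\{Z:a_Z=0\}$. Outside $J$ we have
$x_Z=y_Z=2$, so
\begin{align*}
\sum_J w_Z&=\frac{\delta^2}{2}-T, &
\sum_J w_Z(x_Z^2+y_Z^2)&=2\delta^2-8T,\\
\sum_J w_Zx_Z&=-2T-c\delta, &
\sum_J w_Zy_Z&=-2T+c\delta .
\end{align*}
Apply Cauchy--Schwarz to the last two sums and add the results:
\[
8T^2+2c^2\delta^2\le\Bigl(\frac{\delta^2}{2}-T\Bigr)(2\delta^2-8T)
=\delta^4-6T\delta^2+8T^2 .
\]
Thus $2c^2+6T\le\delta^2=\ell^2+4n$. Since $c^2\ge(\ell-2)^2$, the stated
inequality follows.

Suppose that equality holds. Then both applications of Cauchy--Schwarz are
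equalities. The weights $w_Z=b_Z^2$ on $J$ are positive, so there is an algebraic
integer $s$ with $x_Z+y_Z=s$ for all $Z\in J$. Summing over $J$ gives
$-4T=s(\delta^2/2-T)$. Here $T>0$, because the unit has weight $k^2/4$. So $s$ is
rational, and hence an integer.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We must show that $(n,\ell)$ is $(2,1)$, $(2,2)$ or $(4,4)$.

\paragraph{Case 1: $d$ is irrational and $k=1$.}
By Lemma~\ref{basic}(ii), each $I(g)$ has at least two summands with $a_Z=1$.
Such a summand lies in only one $I(g)$, and its weight is
$(b_Z-\frac12)^2\ge\frac14$. So $T\ge n/2$, and Proposition~\ref{key} gives
\[
(n-4)^2+3n\le4n+8,\qquad\text{that is,}\qquad (n-1)(n-8)\le0 .
\]
If $n=8$, then $T=4$ and equality holds in Proposition~\ref{key}. This is
impossible, because $4T=16$ is not a multiple of $\delta^2/2-T=44$. Hence
$(n,\ell)$ is $(2,2)$ or $(4,4)$.

\paragraph{Case 2: $d$ is irrational and $k\ge2$.}
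By \eqref{types}, the unit and $Y$ each have weight $k^2/4$. So
Proposition~\ref{key} gives
\begin{equation}\label{last}
(kn-4)^2+3k^2\le4n+8 .
\end{equation}
The left side is at least $(2n-4)^2+12$, which exceeds $4n+8$ when $n\ge4$. So
$n=2$. Then $3k^2\le16$, so $k=2$.

Now $d^2=4d+2$ and $D=4+4d$. In \eqref{pos} take $t=1$ and keep only the two
nonunit summands of $I(\one)$. They have twist $1$ and $(a_Z,b_Z)=(1,2),(2,2)$.
We get
\[
54+72d=9\bigl(2(1+2d)+2(2+2d)\bigr)\le(4+4d)(3d+2)=32+68d,
\]
which is false. So this case does not occur.

\paragraph{Case 3: $d$ is rational.}
Then $d$ is an integer and $n=d(d-\ell)$, so $d-\ell\ge1$ and
\[
kd=\frac{\ell}{d-\ell}\le\ell\le d-1 .
\]
Since $\ell>0$, some $Z\subset I(\one)$ has both $\one$ and $\rho$ in $F(Z)$.
Lemma~\ref{basic}(iii) gives $1+d\le\dim Z\le2+kd$. So equality holds throughout,
and $d=n$, $\ell=n-1$, $D=n(n+1)$.

Now $\dim Y=n<1+d$, so $F(Y)$ is a sum of $n$ invertible objects. It contains
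$\one$ exactly once, and by \eqref{FI} it contains each $g\ne\one$ at most once.
Hence $F(Y)=\bigoplus_{g\in G}g$. Thus $Y$ is a summand of every $I(g)$, with
$a_Y=n$ and $b_Y=0$. By Lemma~\ref{basic}(ii), the other $n$ summands of $I(g)$
have $a_Z=1$. Therefore
\[
\sum_{a_Z>0}b_Z=\sum_Z a_Zb_Z=n(n-1).
\]
Each $Z$ contributing to this sum has $\dim Z\ge n+1$ and $\theta_Z=\pm1$. So
\eqref{pos} with $t=0$ gives
\[
4n(n-1)(n+1)\le n(n+1)(2n+2).
\]
This means $n\le3$, so $(n,\ell)=(2,1)$. The proof is complete. \qed

\begin{remark}
The derivation of \eqref{last} used neither $k\ge2$ nor $n\ge2$. For the trivial
group and $\ell>0$, the number $d$ is irrational and \eqref{last} reads
$4(\ell-1)^2\le0$. So the same inequality recovers Ostrik's bound $\ell\le1$
\cite{O2} for spherical fusion categories of rank two. The Fibonacci category
attains equality.
\end{remark}

\end{document}
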